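\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\dset}[2]{\{#1 : #2\}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Sph}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Splitting Bushy Trees at Constant Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's theorem that for every oracle $X$, some
function that is diagonally noncomputable ($\DNC$) relative to $X$ has minimal
Turing degree. The splitting combinatorics of earlier proofs is replaced by one
application of the Borsuk--Ulam theorem, which costs a factor of two in
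bushiness however many nodes are split. The function can therefore be taken
below any order function, which answers a question of Khan and Miller. Their
theorem on slow-growing $\DNC$ functions and Kurtz randomness follows from the
same construction.
\end{abstract}

\maketitle

\section{Introduction}

In 1993, in response to a question of Sacks, Kumabe constructed a diagonally
noncomputable ($\DNC$) function of minimal Turing degree. A simpler form of the
construction was published by Kumabe and Lewis~\cite{KL} in 2009, and Cai,
Greenberg, and McInerney~\cite{CGM} have presented it as a forcing argument.

In 2015, Khan and Miller~\cite{KM} proved two main theorems by forcing with
bushy trees. One, due to Khan, says that for every oracle $X$ there is a
function of minimal degree that is $\DNC$ relative to $X$
\cite[Theorem~5.1]{KM}. The other says that below every order function there is
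a $\DNC$ function computing no Kurtz random real \cite[Theorem~4.2]{KM}. The
hard step in the first is to make a functional split above $k$ nodes at once.
Their method divides the bushiness of the tree by a factor exponential in $k$,
so the tree has to branch very fast. They asked whether the function can be
kept below an arbitrary order function \cite[\S5.6]{KM}.

In 2019, Liu~\cite{Liu19} made the factor linear in $k$. More recently, he made
it logarithmic \cite[\S2]{Liu26}, and in the same paper he obtained $\DNC$
functions of minimal degree with linear bounds. The case of an arbitrary order
function is left open there \cite[Question~1.4]{Liu26}.

We show that a factor of $2$ suffices, and that this is easier to prove than
the earlier estimates. The outcome is Theorem~\ref{thm:minimal}, which contains
Khan's theorem and answers the question of Khan and Miller affirmatively. Their
other main theorem, Theorem~\ref{thm:kurtz} below, then needs no construction
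of its own.

The proof is simpler than its predecessors in three places. First, the
splittings come from a single short argument (Lemma~\ref{lem:halving}): we
regard the outputs of a functional as points of the unit interval and separate
them by the sign of a polynomial. Second, since the cost does not depend on
$k$, we never count nodes, and the growth conditions of \cite{KM,Liu19,Liu26}
disappear. Third, partiality and computability are forced together, by asking
whether a certain $\Pi^0_1$ class is nonempty. Beyond basic computability
theory, we quote only the Borsuk--Ulam theorem. Even that is a convenience: the
appendix, which is otherwise not needed, replaces it by an elementary argument
with the factor $3$.

\section{Definitions and combinatorial lemmas}

\begin{definition}
A function $f\in\omega^\omega$ is \emph{$\DNC$ relative to $X$} if
$f(e)\ne\varphi^X_e(e)$ whenever the right side converges. An \emph{order
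function} is a computable, nondecreasing, unbounded
$h\colon\omega\to\omega\setminus\{0,1\}$. We write $h^\omega$ and $h^{<\omega}$
for the functions and strings that are pointwise less than $h$, and $\DNC^X_h$
for the members of $h^\omega$ that are $\DNC$ relative to $X$. We omit $X$ when
it is empty.
\end{definition}

A \emph{functional} is a computable map $\sigma\mapsto\Gamma^\sigma$ from
$\omega^{<\omega}$ to $2^{<\omega}$ that preserves the initial segment relation
$\preceq$. We let $\Gamma^f=\bigcup_n\Gamma^{f\res n}$, and call $\Gamma^f$
\emph{total} if it is infinite and \emph{partial} otherwise. Every real (that
is, element of $2^\omega$) computable from $f$ has the form $\Gamma^f$. Two
sets of strings $A$ and $B$ are \emph{$\Gamma$-splitting} if $\Gamma^\alpha$
and $\Gamma^\beta$ are incomparable for all $\alpha\in A$ and $\beta\in B$.

A \emph{tree with stem $\sigma$} is a nonempty set $T$ of strings extending
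$\sigma$ such that $\sigma\preceq\tau\preceq\rho\in T$ implies $\tau\in T$. Its
set of infinite paths is $[T]$. The \emph{children} of a string are its
immediate extensions, and a \emph{leaf} of $T$ is a member with no child in
$T$. A tree is \emph{nontrivial} if its stem is not a leaf. The letters
$p,q,r$ always denote functions from $\omega$ to the positive integers.

\begin{definition}
A tree is \emph{$p$-bushy} if each member $\tau$ other than a leaf has at least
$p(|\tau|)$ children in it. A set of strings is \emph{$p$-big above $\sigma$}
if it contains all the leaves of some finite $p$-bushy tree with stem $\sigma$,
and \emph{$p$-small above $\sigma$} otherwise.
\end{definition}

In particular, a set is big above each of its members, and the empty set is
always small. We need two standard facts (see \cite{KL,KM}).

\begin{lemma}[Concatenation]\label{lem:concat}
If $A$ is $p$-big above $\sigma$ and $B$ is $p$-big above every member of $A$,
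then $B$ is $p$-big above $\sigma$.
\end{lemma}
\begin{proof}
Graft a witness for $B$ onto each leaf of a witness for $A$.
\end{proof}

\begin{lemma}[Additivity]\label{lem:add}
If $A\cup B$ is $(p+q)$-big above $\sigma$, then $A$ is $p$-big above $\sigma$
or $B$ is $q$-big above $\sigma$.
\end{lemma}
\begin{proof}
One of the two alternatives holds above each leaf of a witness. If one holds
above each of $(p+q)(|\tau|)$ children of $\tau$, then the first holds above
$p(|\tau|)$ of them or the second above $q(|\tau|)$ of them, and so one holds
above $\tau$. Now induct from the leaves to the stem.
\end{proof}

We will obtain splittings from the assumption that no single output is
unavoidable.

\begin{definition}
A functional $\Gamma$ is \emph{$p$-diffuse} on a tree $G$ if for every real
$Y$, the set $\dset{\rho\in G}{\Gamma^\rho\npreceq Y}$ is $p$-big above every
member of $G$.
\end{definition}

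These sets are closed under extension within $G$. So by concatenation, if
$\Gamma$ is $p$-diffuse on $G$, then for every finite set $F$ of reals,
\begin{equation}\label{eq:finite}
\dset{\rho\in G}{\Gamma^\rho\npreceq Y\text{ for all }Y\in F}
\text{ is $p$-big above every member of $G$.}
\end{equation}

The next lemma is a constant-cost form of Liu's ``2-split for all''
\cite[Lemma~2.11]{Liu26}. Its proof adapts the bisection of several measures by
one polynomial, due to Stone and Tukey~\cite{ST}; compare also B\'ar\'any's
proof of Kneser's conjecture~\cite{Barany}. Let $\Sph^k$ be the unit sphere in
$\mathbb{R}^{k+1}$.

\begin{theorem}[Borsuk--Ulam \cite{Borsuk}]\label{thm:BU}
For every continuous $d\colon\Sph^k\to\mathbb{R}^k$, there is a $P\in\Sph^k$
with $d(P)=d(-P)$.
\end{theorem}

\begin{lemma}[Halving]\label{lem:halving}
Suppose $\Gamma$ is $2p$-diffuse on $G$, and let $\tau_1,\dots,\tau_k\in G$.
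Then there are two $\Gamma$-splitting subsets of $G$, each of which is $p$-big
above every $\tau_i$.
\end{lemma}
\begin{proof}
For $\rho\in G$, let $I_\rho\subseteq[0,1]$ be the closed interval of numbers
that have a binary expansion extending $\Gamma^\rho$. Identify
$(a_0,\dots,a_k)\in\Sph^k$ with the polynomial $P(x)=a_0+a_1x+\dots+a_kx^k$,
and let
\[
C_P=\dset{\rho\in G}{P>0\text{ on }I_\rho},\qquad
O_i=\dset{P\in\Sph^k}{C_P\text{ is $p$-big above }\tau_i}.
\]
The sets $C_P$ and $C_{-P}$ are $\Gamma$-splitting, since comparable outputs
give nested intervals. So we need a $P$ such that $P$ and $-P$ lie in every
$O_i$.

Each $O_i$ is open, because a witness for $P\in O_i$ only asks that $P$ be
positive on finitely many compact intervals. Moreover, for every $P\in\Sph^k$,
the set $O_i$ contains $P$ or $-P$. Indeed, let $F$ be the finite set of all
binary expansions of roots of $P$ in $[0,1]$. If $\Gamma^\rho$ is an initial
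segment of no member of $F$, then $P$ has no root in $I_\rho$, and so has
constant sign there. By \eqref{eq:finite}, $C_P\cup C_{-P}$ is $2p$-big above
$\tau_i$, and additivity applies.

Let $d_i(P)$ be the distance from $P$ to the closed set $\Sph^k\setminus O_i$,
which contains the constant polynomial $-1$. Theorem~\ref{thm:BU} gives a $P$
with $d_i(P)=d_i(-P)$ for all $i$. For each $i$, one of these two numbers is
positive. Hence both are, and $P,-P\in O_i$.
\end{proof}

Concatenation costs nothing, so we can halve as often as we like.

\begin{lemma}[Splitting]\label{lem:split}
Suppose $\Gamma$ is $2p$-diffuse on $G$, and let $L\subseteq G$ be finite. Then
there are finite nontrivial $p$-bushy trees $W_\tau\subseteq G$ with stem
$\tau$, for $\tau\in L$, whose sets of leaves are pairwise $\Gamma$-splitting.
\end{lemma}
\begin{proof}
To begin, let $W_\tau$ consist of $\tau$ and its children in $G$. There are at
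least $2p(|\tau|)$ children, by diffuseness applied to a real extending
$\Gamma^\tau$. Now treat the pairs $\tau\ne\tau'$ in $L$ one at a time. Apply
Lemma~\ref{lem:halving} to all the current leaves of $W_\tau$ and $W_{\tau'}$,
obtaining $\Gamma$-splitting sets $C$ and $C'$. Graft a finite $p$-bushy tree
with leaves in $C$ onto each leaf of $W_\tau$, and one with leaves in $C'$ onto
each leaf of $W_{\tau'}$. Both trees remain $p$-bushy, their sets of leaves are
now $\Gamma$-splitting, and later grafts preserve this.
\end{proof}

\section{A slow-growing $\DNC^X$ function of minimal degree}\label{sec:minimal}

\begin{theorem}\label{thm:minimal}
For every oracle $X$ and every order function $h$, there is an $f\in\DNC^X_h$
of minimal degree.
\end{theorem}

The outline of the proof is the familiar one. Delayed splitting trees are used
in \cite{KL,KM}. From Khan and Miller we take the use of a partial tree
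together with a noneffective set of forbidden nodes, as well as the geometric
mean as an intermediate bushiness. Our conditions are a minor variant of Liu's
\cite[Definition~2.2]{Liu26}.

\subsection{The partial order}

A \emph{condition} is a pair $(T,G)$ of trees
$G\subseteq T\subseteq h^{<\omega}$ with the same stem such that
\begin{itemize}
\item $T$ is c.e.\ and $G$ has no leaves, and
\item for some computable $p$ and $q$ with $p/q\to\infty$, every $\tau\in G$
has at least $p(|\tau|)$ children in $T$ and fewer than $q(|\tau|)$ children in
$T\setminus G$.
\end{itemize}
No effectiveness is required of $G$. A condition $(T',G')$ \emph{extends}
$(T,G)$ if $T'\subseteq T$ and $G'\subseteq G$. We will use the following
observation twice. If $W\subseteq T$ is an $(r+q)$-bushy tree whose stem is in
$G$, then
\begin{equation}\label{eq:prune}
W\cap G\text{ is an $r$-bushy tree, and its leaves are leaves of $W$.}
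\end{equation}
This holds because each $\tau\in W\cap G$ loses fewer than $q(|\tau|)$
children.

\begin{lemma}\label{lem:dense}
For every functional $\Gamma$, every condition $(T,G)$ has an extension
$(T',G')$ such that either
\begin{enumerate}
\item[(a)] for all $f\in[G']$, $\Gamma^f$ is partial or computable, or
\item[(b)] for all $f\in[G']$, $\Gamma^f$ is total and computes $f$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minimal} from Lemma~\ref{lem:dense}]
Let $T_0=h^{<\omega}$, and let $G_0$ be the set of finite initial segments of
members of $\DNC^X_h$. This is a condition, with $p=h$ and $q=2$. Applying the
lemma to each functional in turn, we get successive extensions $(T_s,G_s)$. The
sets $[G_s]$ are nonempty, compact, and nested, so they have a common element
$f$. Then $f\in\DNC^X_h$, so $f$ is not computable. Every real computable from
$f$ is computable or computes $f$, so $f$ has minimal degree.
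\end{proof}

It remains to prove the lemma. Fix $\Gamma$ and a condition $(T,G)$ with stem
$\sigma$ and functions $p,q$. Let $r=\lceil\sqrt{pq}\,\rceil$, so that $p/r$
and $r/q$ both tend to infinity. After restricting $T$ and $G$ to the
extensions of a long enough member of $G$, we may assume that
\[
q(n)<r(n)\quad\text{and}\quad 11r(n)\le p(n)\qquad\text{for all }n\ge|\sigma|.
\]
For a finite or infinite binary sequence $Y$, let
$D_Y=\dset{\rho\in T}{\Gamma^\rho\npreceq Y}$. For $\tau\in G$, let
\[
\mathcal{Q}_\tau=\dset{Y\in2^\omega}{D_Y\text{ is $5r$-small above }\tau}.
\]
This is a $\Pi^0_1$ class, since $T$ is c.e., $r$ is computable, and bigness
has finite witnesses.

\subsection{Forcing $\Gamma^f$ to be partial or computable}\label{sec:caseA}

Suppose that $\mathcal{Q}_\tau$ is nonempty for some $\tau\in G$. Choose
$Y,Z\in\mathcal{Q}_\tau$, distinct if possible, and let $R$ be their longest
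common initial segment. Either $R$ is finite, or it is the only member of a
$\Pi^0_1$ class and hence computable. By additivity, $D_R=D_Y\cup D_Z$ is
$10r$-small above $\tau$. Let $T'=\dset{\rho\in T}{\tau\preceq\rho}$ and
\[
G'=\dset{\rho\in G\cap T'}{D_R\text{ is $10r$-small above every $\nu$ with }
\tau\preceq\nu\preceq\rho}.
\]
If $\rho\in G'$, then by concatenation, $D_R$ is $10r$-big above fewer than
$10r(|\rho|)$ children of $\rho$. So $\rho$ has fewer than
$11r(|\rho|)\le p(|\rho|)$ children in $T'\setminus G'$. Thus $G'$ has no
leaves, and $(T',G')$ is a condition with the functions $p$ and $11r$. Since
$G'$ is disjoint from $D_R$, we have $\Gamma^f\preceq R$ for all $f\in[G']$.
This gives~(a).

\subsection{Forcing $\Gamma^f$ to compute $f$}\label{sec:caseB}

Suppose instead that every $\mathcal{Q}_\tau$ is empty. By \eqref{eq:prune},
$\Gamma$ is $4r$-diffuse on $G$.

We enumerate a tree $S\subseteq T$ with stem $\sigma$, and \emph{mark} some of
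its members. Each marked $\tau$ comes with a finite nontrivial $2r$-bushy tree
$W_\tau\subseteq T$ with stem $\tau$. We do not put $W_\tau$ into $S$, because
it may be impossible to continue above some of its leaves. We first wait to see
a bushy part of it above which we can continue.

Begin by putting $\sigma$ into $S$ and marking it, with $W_\sigma$ the finite
set consisting of $\sigma$ and its children in $T$. For all marked $\tau$ in
parallel, search for
\begin{enumerate}
\item[(i)] an $r$-bushy tree $V_\tau\subseteq W_\tau$ with stem $\tau$ whose
leaves are leaves of $W_\tau$, and
\item[(ii)] for each leaf $\rho$ of $V_\tau$, a finite nontrivial $2r$-bushy
tree $W_\rho\subseteq T$ with stem $\rho$, such that the sets of leaves of
these trees are pairwise $\Gamma$-splitting.
\end{enumerate}
When these are first found, end the search at $\tau$, put $V_\tau$ into $S$,
and mark each leaf $\rho$ of $V_\tau$, with the tree $W_\rho$. The searches do
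not refer to $G$, so $S$ is c.e. Note that $S$ grows only by grafting $V_\tau$
onto a current leaf $\tau$.

\begin{claim}\label{clm:condition}
The search at each marked $\tau\in G$ ends, and $(S,S\cap G)$ is a condition.
\end{claim}
\begin{proof}
By \eqref{eq:prune}, $W_\tau\cap G$ satisfies (i), and Lemma~\ref{lem:split}
applied to its leaves provides (ii). So the search ends. It follows that each
$\nu\in S\cap G$, marked or not, is a nonleaf member of some $V_\tau$. Hence
$\nu$ has at least $r(|\nu|)$ children in $S$, and fewer than
$q(|\nu|)<r(|\nu|)$ of them lie outside $G$. Thus $S\cap G$ has no leaves, and
the functions $r$ and $q$ witness that $(S,S\cap G)$ is a condition.
\end{proof}

\begin{claim}
If $f\in[S]$, then $\Gamma^f$ is total and computes $f$.
\end{claim}
\begin{proof}
Let $\tau$ be a marked initial segment of $f$. Since $f\in[S]$, the search at
$\tau$ ends and $f$ extends a leaf $\rho\ne\tau$ of $V_\tau$. For the same
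reason, $f$ extends a leaf $\nu$ of $V_\rho$, which is a leaf of $W_\rho$. By
(ii), $\rho$ is then the only leaf of $V_\tau$ such that $\Gamma^f$ extends the
output of $\Gamma$ on a leaf of $W_\rho$. So, starting from $\sigma$, we can
use $\Gamma^f$ to pass effectively from each marked initial segment of $f$ to
the next.

As for totality, $V_\tau$ has a second leaf because $r(|\tau|)\ge2$. By (ii),
$\Gamma^\nu$ is incomparable with some extension of $\Gamma^\tau$, so it is
longer than $\Gamma^\tau$. This happens for arbitrarily long $\tau\preceq f$.
\end{proof}

Thus $(S,S\cap G)$ satisfies (b). This proves Lemma~\ref{lem:dense}, and with
it Theorem~\ref{thm:minimal}.

\section{Kurtz randomness and dimension}

A real is \emph{Kurtz random} if it belongs to no $\Pi^0_1$ class of measure
zero. When $X$ is empty, the function just constructed also witnesses the other
main theorem of \cite{KM}. The minimality in the following statement is an
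addition to that theorem.

\begin{theorem}\label{thm:kurtz}
For every order function $h$, there is an $f\in\DNC_h$ of minimal degree that
computes no Kurtz random real.
\end{theorem}
\begin{proof}
Run the construction above with $X=\emptyset$. We first check that every $G_s$
is co-c.e. This is true of $G_0$, and it is preserved by lengthening the stem.
It is preserved in \S\ref{sec:caseA} because $D_R$ is c.e. In
\S\ref{sec:caseB}, a string $\nu\in G$ lies outside $S$ exactly when, for some
marked $\tau\preceq\nu$, the search at $\tau$ ends and $\nu$ is incomparable
with every leaf of $V_\tau$. (For the forward direction, apply
Claim~\ref{clm:condition} to the longest marked $\tau\preceq\nu$.) This is a
c.e.\ event, so $S\cap G$ is co-c.e.\ if $G$ is.

Now let $Y=Y_0\oplus Y_1$ be computable from $f$. If $Y_0$ is computable, then
$Y$ is clearly not Kurtz random. Otherwise $Y_0$ computes $f$, so there are
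functionals with $Y_0=\Phi^f$ and $Y_1=\Psi^{Y_0}$. Consider the functional
$\Gamma^g=\Phi^g\oplus\Psi^{\Phi^g}$. As $\Gamma^f=Y$ is total and
noncomputable, alternative (b) held when we treated $\Gamma$, so $\Gamma$ is
total on some $[G_s]$. By compactness, the image of $[G_s]$ is
\[
\dset{Z\in2^\omega}{\text{for every $n\ge|\sigma_s|$, some $\rho\in G_s$ of
length $n$ has }\Gamma^\rho\preceq Z},
\]
where $\sigma_s$ is the stem of $G_s$. This is a $\Pi^0_1$ class containing
$Y$. Each of its members has the form $Z_0\oplus\Psi^{Z_0}$, so it has measure
zero by Fubini's theorem.
\end{proof}

Greenberg and Miller \cite[Theorem~4.9]{GM} found an order function $h$ such
that each member of $\DNC_h$ computes a real of effective Hausdorff
dimension~$1$. Such a real is noncomputable, so Theorem~\ref{thm:minimal} also
recovers a recent result of Liu, by the route proposed in \cite[\S5.6]{KM}.

\begin{corollary}[Liu \cite{Liu26}]
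Some real of minimal degree has effective Hausdorff dimension $1$.
\end{corollary}

\section{Appendix}

We prove Lemma~\ref{lem:halving} without the Borsuk--Ulam theorem, assuming
that $\Gamma$ is $3p$-diffuse. This version serves equally well: use the same
assumption in Lemma~\ref{lem:split}, and replace $4r$, $5r$, $10r$, $11r$ in
Section~\ref{sec:minimal} by $6r$, $7r$, $14r$, $15r$. As in
\cite[Lemma~2.11]{Liu26}, we partition the outputs at random. The estimate we
use is a special case of Talagrand's inequality for control by several
points~\cite{Talagrand}, and has a short direct proof. The \emph{density} of a
family $\mathcal{A}$ of subsets of a finite set $N$ is $|\mathcal{A}|/2^{|N|}$.

\begin{lemma}\label{lem:cover}
If $\mathcal{A}_1,\mathcal{A}_2,\mathcal{A}_3$ have densities
$\delta_1,\delta_2,\delta_3>0$, then there are $U_j\in\mathcal{A}_j$ such that
$U_1\cup U_2\cup U_3$ omits at most $-\log_2(\delta_1\delta_2\delta_3)$
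elements of $N$.
\end{lemma}
\begin{proof}
We induct on $|N|$, the case $N=\emptyset$ being trivial. Fix $x\in N$. Divide
$\mathcal{A}_j$ into the sets that omit $x$ and those that contain it. Viewed
as families on $N\setminus\{x\}$, these parts have densities $(1+e_j)\delta_j$
and $(1-e_j)\delta_j$ for some $e_j\in[-1,1]$. We may assume that
$e_1\le e_2\le e_3$.

If $e_1>1/2$, apply the inductive hypothesis to the three parts that omit $x$.
The product of the densities more than doubles, which pays for omitting $x$.
Otherwise, apply it to the part of $\mathcal{A}_1$ that contains $x$ and the
larger parts of $\mathcal{A}_2$ and $\mathcal{A}_3$. Then $x$ is covered, and
the product is multiplied by $(1-e_1)(1+|e_2|)(1+|e_3|)$. This factor is at
least $1$, trivially if $e_1\le0$, and otherwise because $(1-e)(1+e)^2\ge1$ for
$0\le e\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halving} for $3p$-diffuse $\Gamma$]
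Choose $d$ with $2^d\ge(2k)^3$. By \eqref{eq:finite}, for each $d$-tuple of
reals and each $i$, there is a finite $3p$-bushy tree in $G$ with stem $\tau_i$
on whose leaves the output of $\Gamma$ is an initial segment of none of the
reals. The same tree works for all nearby tuples, so by compactness finitely
many trees suffice. Let $n$ bound the lengths of the outputs on these trees.
For $U\subseteq2^n$, let
\[
C_U=\dset{\rho\in G}{\Gamma^\rho\text{ extends a member of }U}.
\]
The set $C_{2^n}$ is $3p$-big above every member of $G$, by \eqref{eq:finite}
applied to one real through each string of length $n$. If $U$ omits at most $d$
strings, then one of our trees with stem $\tau_i$ has all the outputs on its
leaves incomparable with those strings. By concatenation, $C_U$ is then
$3p$-big above $\tau_i$.

Let $\mathcal{A}_i$ be the family of $U$ such that $C_U$ is $p$-small above
$\tau_i$. By additivity, the union of any three members of $\mathcal{A}_i$
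omits more than $d$ strings. So by Lemma~\ref{lem:cover}, $\mathcal{A}_i$ has
density less than $1/(2k)$. Hence there is a $U$ such that neither $U$ nor
$2^n\setminus U$ lies in any $\mathcal{A}_i$. The sets $C_U$ and
$C_{2^n\setminus U}$ are as required.
\end{proof}

\end{document}
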